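\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\WS}{\mathrm{WS}}
\newcommand{\Sine}{\mathrm{Sine}}

\title{Level statistics of the disordered Wannier--Stark ladder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the local eigenvalue statistics of the one-dimensional Anderson model in a uniform electric field, when the field $F$ and the disorder strength $\sigma$ are both small. Without disorder, the spectrum is the Wannier--Stark ladder $F\Z$. We show that the ladder acquires a Gaussian shift when $\sigma^2$ is of order $F/\log(1/F)$, and that it keeps its spacing as long as $\sigma^2/F\to0$. When $\sigma^2/F\to\tau\in(0,\infty)$, the eigenvalues converge to a new stationary point process. When $\sigma^2/F\to\infty$ and $\sigma\log(1/F)\to0$, they converge to a Poisson process. These results hold for every bounded single-site law, including the Bernoulli law.

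We also compute the level repulsion and the number variance of the critical process. With $\beta=4/\tau$, it has the repulsion of $\Sine_\beta$ up to one logarithmic factor, but twice its number variance. In particular, it is not the bulk limit of any $\beta$-ensemble.
\end{abstract}

\section{Introduction}

A quantum particle on a disordered chain in a uniform electric field is described by the operator
\begin{equation}\label{H}
(H\psi)(n)=-\psi(n+1)-\psi(n-1)+(\sigma\omega_n-Fn)\psi(n)
\end{equation}
on $\ell^2(\Z)$. Here $F>0$ is the field, $\sigma\ge0$ is the strength of the disorder, and $(\omega_n)_{n\in\Z}$ are i.i.d.\ bounded random variables with mean $0$ and variance $1$. The spectrum of $H$ is discrete and simple.

The two extreme cases of this model are classical. When $\sigma=0$, the spectrum is the \emph{Wannier--Stark ladder} $F\Z$ \cite{Wan}, and each eigenfunction extends over about $4/F$ sites. When $F=0$, we obtain the Anderson model. Its localization length is of order $\sigma^{-2}$ at weak disorder, and its eigenvalues in a large box have Poisson statistics \cite{Mol,Min96,Han26}.

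This article concerns the passage from the ladder to Poisson statistics. The competition between the two kinds of localization has been studied numerically. See \cite{WKG} for the eigenfunctions of (\ref{H}), and \cite{FGIM} for the level spacings of its band matrix analogue, which goes back to Wigner \cite{Wig}. The rigorous results that we know of keep the field fixed. For the lattice model they give localization and bounded displacement of the eigenvalues (see \cite{Alo} and the references there). For continuum models they give the transition in spectral type predicted by Prigodin \cite{Pri,DSS,Min92,FL}. To our knowledge, the problem of finding the limiting eigenvalue statistics of (\ref{H}) has remained open. The norm bound on the perturbation $\sigma\omega$ settles only the range $\sigma\ll F$, whereas the crossover turns out to occur at $\sigma\asymp\sqrt F$.

The closest earlier results are for chains without a field. Kritchevski, Valk\'o and Vir\'ag \cite{KVV} showed that $N$ sites with disorder of size $N^{-1/2}$ lead to a point process $\mathrm{Sch}_\tau$, which has bounded number variance and superpolynomial repulsion. They also showed that disorder of size $n^{-1/2}$ at site $n$ leads to the process $\Sine_\beta$ of Valk\'o and Vir\'ag \cite{VV} and Killip and Stoiciu \cite{KS}. Related models are treated in \cite{KN,Han23}. In those works the chain is finite and has a boundary condition at each end. In (\ref{H}) the particle is confined by two turning points, and the disorder has an unbounded cumulative effect near each of them.

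We now state our results. We study the point process
\[
\Xi:=\sum_{E\in\operatorname{spec}(H)}\delta_{E/F},\qquad\text{and we set}\qquad\tau_F:=\sigma^2/F .
\]
A shift of the lattice by one site shifts the energy by $F$. Hence the law of $\Xi$ is invariant under integer translations, and nothing is lost by looking near the energy $0$.

\begin{definition}\label{def}
Let $\tau>0$, and let $Z$ be a complex Brownian motion whose real and imaginary parts are independent and standard. For $\lambda\in\R$, let $\alpha_\lambda$ be the solution of
\begin{equation}\label{sde}
d\alpha_\lambda=2\lambda\,dk+\sqrt{\frac{\tau}{\sin k}}\,\operatorname{Re}\big[(e^{i\alpha_\lambda}-1)\,dZ\big],\qquad 0<k<\pi,
\end{equation}
that starts from $0$ at $k=0$. We define $\WS_\tau$ to be the point process with counting function $N(\lambda):=\lim_{k\uparrow\pi}\alpha_\lambda(k)/(2\pi)$.
\end{definition}

Equation (\ref{sde}) is a version of the Brownian carousel equation of \cite{VV} that is singular at both ends. Lemma \ref{carousel} below gives the meaning of the initial condition and shows that $N$ is a counting function.

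\begin{theorem}\label{main}
Let $F\to0$ and $\sigma=\sigma(F)\to0$. The following limits hold in distribution, for the vague topology.
\begin{enumerate}
\item[(a)] (Ladder regime) If $\tau_F\to0$ and $\tau_F\log(1/F)\to\rho\in[0,\infty]$, then $\Xi$ converges to the shifted lattice $\Z+G_\rho$. Here $G_\rho$ is a centered Gaussian variable with variance $\rho/(2\pi^2)$ if $\rho<\infty$, and $G_\infty$ is uniform on $[0,1]$.
\item[(b)] (Critical regime) If $\tau_F\to\tau\in(0,\infty)$, then $\Xi$ converges to $\WS_\tau$.
\item[(c)] (Poisson regime) If $\tau_F\to\infty$ and $\sigma\log(1/F)\to0$, then $\Xi$ converges to the Poisson process of intensity one.
\end{enumerate}
\end{theorem}

\begin{remark}
The theorem covers every power law $\sigma=F^\gamma$ with $\gamma>0$. The limit is $\Z$ for $\gamma>1/2$, it is $\WS_1$ for $\gamma=1/2$, and it is Poisson for $\gamma<1/2$. We do not treat fixed $\sigma$, or fields that are exponentially small in $1/\sigma$.
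\end{remark}

\begin{remark}
By a diagonal argument, the theorem implies that $\WS_\tau$ converges to $\Z+G_\infty$ as $\tau\to0$, and to the Poisson process as $\tau\to\infty$.
\end{remark}

The family $\Sine_\beta$ has the same two limits \cite{AD,KS}. Moreover, the continuum model of a single turning point is the stochastic Airy operator of \cite{RRV} with $\beta=4/\tau$. One might therefore expect the crossover to pass through the $\beta$-ensembles. Our second theorem shows that it does not.

\begin{theorem}\label{props}
Fix $\tau>0$ and let $\beta:=4/\tau$. The process $\WS_\tau$ is simple and stationary, and has intensity one. Moreover, the following hold.
\begin{enumerate}
\item[(a)] (Number variance) As $\lambda\to\infty$,
\[
\operatorname{Var}N(\lambda)=\frac{4}{\beta\pi^2}\log\lambda+O(1).
\]
\item[(b)] (Level repulsion) There are $c,C>0$, depending only on $\tau$, such that for all sufficiently small $\lambda>0$,
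\[
c\,\lambda^{2+\beta}\log(1/\lambda)\le\PP(N(\lambda)\ge2)\le C\,\lambda^{2+\beta}\log(1/\lambda).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The process $\Sine_b$, scaled to have intensity one, is obtained from (\ref{sde}) by replacing $\tau/\sin k$ with $4/(b(\pi-k))$. The proof of part (a) shows that its number variance is $2\log\lambda/(b\pi^2)+O(1)$, so only $b=\beta/2$ could match $\WS_\tau$. But by the DLR equations \cite{DHLM}, $\Sine_{\beta/2}$ has two points in $(0,\lambda]$ with probability at least $c\lambda^{2+\beta/2}$. This contradicts part (b). Hence $\WS_\tau\ne\Sine_b$ for all $\tau$ and $b$.
\end{remark}

We count eigenvalues with Pr\"ufer phases, as in \cite{VV,KS,KVV}. The proofs have the following components.

\paragraph{Step 1}
\textbf{An identity that controls the turning points.} Raising the energy by $F$ has the same effect in law as moving by one site. The expected change of the phase in the energy is therefore equal to the expected rotation in a single step (Lemma \ref{mean}). This gives the initial condition for (\ref{sde}). As a result, parts (b) and (c) of Theorem \ref{main} need no analysis of the turning points.

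\paragraph{Step 2}
\textbf{A normal form between the turning points.} We expand the phase to second order and remove its oscillating drift, a method familiar from \cite{PF,KLS}. In the critical regime this gives a diffusion limit, as in \cite{KVV}. In the Poisson regime the difference of two phases moves by jumps of size $2\pi$, as in \cite{KS,AD}. The expansion must then be used over many localization lengths, and we control the accumulated error with a concave Lyapunov function.

\paragraph{Step 3}
\textbf{The position of the ladder.} For part (a) of Theorem \ref{main}, we follow the phase from the Airy scale at a turning point to the middle of the band. Each dyadic scale contributes the same variance, which produces the factor $\log(1/F)$.

\paragraph{Step 4}
\textbf{Analysis of the limit.} Both bounds on the level repulsion come from one space-time harmonic function. The logarithm counts the scales at which the excursion that creates two close eigenvalues can begin.

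\bigskip

We write $C,c$ for positive constants that may change from line to line. They never depend on $F$ or $\sigma$. They may depend on the law of $\omega_0$ and on parameters that have been fixed, such as a bounded range for $\lambda$. We write $A\asymp B$ if $cB\le A\le CB$. We set $\kappa:=\sigma+F$ and let $\mathcal F_n$ be generated by $(\omega_j)_{j<n}$. For $w\in\R$, we denote by $\{w\}$ its fractional part and by $\|w\|$ its distance to $\Z$.

Section \ref{s2} introduces the phases and constructs $\WS_\tau$. Section \ref{s3} contains the basic estimates and the proof of Theorem \ref{main}(b). Parts (c) and (a) are proved in Sections \ref{s4} and \ref{s5}, and Theorem \ref{props} is proved in Section \ref{s6}.

\section{Pr\"ufer phases and the limiting diffusion}\label{s2}

\subsection{Pr\"ufer phases}

For $E\in\R$, let $\psi^\pm$ be nonzero solutions of $H\psi=E\psi$ that are square summable at $\pm\infty$. Their Riccati transforms $r_n^\pm(E):=\psi^\pm(n)/\psi^\pm(n-1)\in\R\cup\{\infty\}$ satisfy
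\begin{equation}\label{ric}
r^\pm_{n+1}=\sigma\omega_n-Fn-E-1/r_n^\pm .
\end{equation}
Let $H^{<n}$ and $H^{\ge n}$ be the restrictions of $H$ to the two half-lines. Both have compact resolvent, the first is bounded below, and the second is bounded above. We have
\[
1/r_n^-(E)=(H^{<n}-E)^{-1}(n-1,n-1),\qquad r_n^+(E)=(H^{\ge n}-E)^{-1}(n,n).
\]
For $k\in(0,\pi)$, let $\theta_n^\pm(E;k)$ be the continuous functions of $E$ determined by
\[
\cot\theta_n^\pm=\frac{r_n^\pm-\cos k}{\sin k},\qquad\theta_n^-(-\infty;k)=0,\qquad\theta_n^+(+\infty;k)=-k .
\]
The function $\theta_n^-$ is strictly increasing in $E$ and depends on $(\omega_j)_{j<n}$. The function $\theta_n^+$ is strictly decreasing in $E$ and depends on $(\omega_j)_{j\ge n}$. Up to an error of at most $2\pi$, $|\theta_n^\pm|$ is $\pi$ times a count of half-line eigenvalues. Since $\omega$ is bounded, these phases are bounded random variables.

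Let $S_a$ be the time-$a$ flow of the vector field $\sin^2\theta$. Then $\cot S_a(\theta)=\cot\theta-a$ and $|S_a(\theta)-\theta|\le|a|$. With $a=(2\cos k+Fn+E-\sigma\omega_n)/\sin k$, we have
\begin{equation}\label{rec}
\theta_{n+1}^-=S_a(\theta_n^-+k),\qquad\theta_{n+1}^+=S_a(\theta_n^++k)-\pi .
\end{equation}
Indeed, $\cot(\theta_n^\pm+k)=(\cos k-1/r_n^\pm)/\sin k$, so (\ref{ric}) gives both identities modulo $\pi$. The multiples of $\pi$ are found by letting $E\to-\infty$ and $E\to+\infty$, respectively.

For $|Fn|<2$, we define $k_n\in(0,\pi)$ by $2\cos k_n=-Fn$, and set
\[
s_n:=\sin k_n,\qquad\delta_n:=k_{n+1}-k_n,\qquad n(k):=\lfloor-2F^{-1}\cos k\rfloor .
\]
When $F/s_n^2$ is small, we have $\delta_n=F/(2s_n)+O(F^2/s_n^3)$. The function
\[
\Psi_n(\lambda):=2\theta_n^-(F\lambda;k_n)-2\theta_n^+(F\lambda;k_n)
\]
is continuous and strictly increasing. Since $E$ is an eigenvalue exactly when $r_n^-(E)=r_n^+(E)$,
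\begin{equation}\label{count}
\text{the points of $\Xi$ are the solutions of }\Psi_n(\lambda)\in2\pi\Z .
\end{equation}

\begin{lemma}\label{mean}
Let $\Lambda$ be a positive integer, $|\lambda|\le\Lambda$ and $|Fn|<2$. Then
\begin{align*}
\E|\theta_n^-(F\lambda;k_n)-\theta_n^-(0;k_n)|&\le\Lambda k_n+C\kappa/s_n,\\
\E|\theta_n^+(F\lambda;k_n)-\theta_n^+(0;k_n)|&\le\Lambda(\pi-k_n)+C\kappa/s_n .
\end{align*}
Moreover, $\E\,\Xi((\lambda,\lambda+1])=1$ for every $\lambda\in\R$.
\end{lemma}

\begin{proof}
Shifting $\omega$ by one site shows that $\theta_n^\pm(E+F;k)$ has the law of $\theta_{n+1}^\pm(E;k)$. Hence
\[
\E[\theta_n^\pm(E+F;k)-\theta_n^\pm(E;k)]=\E[\theta_{n+1}^\pm(E;k)-\theta_n^\pm(E;k)].
\]
Take $k=k_n$ and $|E|\le F\Lambda$. By (\ref{rec}), the right-hand side is $k_n+O(\kappa/s_n)$ for the sign $-$, and $k_n-\pi+O(\kappa/s_n)$ for the sign $+$. Adding $\Lambda$ of these identities and using monotonicity in $E$, we get the two bounds.

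The perturbation $\sigma\omega$ moves each eigenvalue by at most its norm. So for fixed $F$ and $\sigma$, the quantity $\Xi((\lambda,\lambda+j])-j$ is bounded uniformly in $\omega$ and in the positive integer $j$. By invariance under integer translations, its mean is $j(\E\,\Xi((\lambda,\lambda+1])-1)$. This proves the last claim.
\end{proof}

\subsection{The limiting diffusion}

For $u\in(0,\pi)$, let $\alpha_\lambda^u$ be the solution of (\ref{sde}) on $[u,\pi)$ with $\alpha^u_\lambda(u)=0$. Any solution of (\ref{sde}) has quadratic variation
\begin{equation}\label{qv}
d\langle\alpha\rangle=\frac{2\tau(1-\cos\alpha)}{\sin k}\,dk .
\end{equation}

\begin{lemma}\label{carousel}
\begin{enumerate}
\item[(a)] Let $\alpha,\alpha'$ solve (\ref{sde}) on $[u,\pi)$ with the same $\lambda$ and $Z$, and with integrable initial values. Then $\E|\alpha(k)-\alpha'(k)|$ does not depend on $k$.
\item[(b)] As $u\downarrow0$, $\alpha_\lambda^u$ converges monotonically to a solution $\alpha_\lambda$ on $(0,\pi)$, with $\E\alpha_\lambda(k)=2\lambda k$ and $\E|\alpha_\lambda(k)-\alpha_\lambda^u(k)|=2|\lambda|u$. The family $(\alpha_\lambda)$ is nondecreasing and has stationary increments in $\lambda$. For $\lambda>0$, $\lfloor\alpha_\lambda/(2\pi)\rfloor$ is nondecreasing in $k$.
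\item[(c)] For $0<u<k<\pi$, we have $\E[\langle\alpha_\lambda\rangle_k-\langle\alpha_\lambda\rangle_u]\le\pi^2+4\pi|\lambda|(k-u)$. As $k\uparrow\pi$, both $\alpha_\lambda(k)$ and $\alpha^u_\lambda(k)$ converge almost surely and in $L^2$ to limits in $2\pi\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The difference $\alpha-\alpha'$ solves a linear equation with no drift and locally bounded coefficients. It is therefore a martingale that does not change sign, which gives (a).

For $\lambda>0$, comparison with the constant solutions $2\pi j$ of the equation with $\lambda=0$ shows that a solution never falls below a multiple of $2\pi$ that it has reached. The case $\lambda<0$ is symmetric. In particular, for $u'<u$, the variable $\alpha_\lambda^{u'}(u)$ has the sign of $\lambda$ and mean $2\lambda(u-u')$. Together with (a), this gives the convergence in (b). The family $(\alpha^u_{\lambda+\mu}-\alpha^u_\mu)_\lambda$ solves (\ref{sde}) with the noise $e^{i\alpha^u_\mu}dZ$, which gives the remaining claims in (b).

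For (c), let $q$ be the $2\pi$-periodic function equal to $\alpha(2\pi-\alpha)$ on $[0,2\pi]$. Between successive hitting times of $2\pi\Z$, It\^o's formula gives $dq(\alpha)=q'(\alpha)\,d\alpha-d\langle\alpha\rangle$. Since $0\le q\le\pi^2$ and $|q'|\le2\pi$, the stated bound follows. Thus $\alpha(k)-2\lambda k$ is a martingale bounded in $L^2$. Its total quadratic variation is finite and $\int^\pi dk/\sin k=\infty$, so (\ref{qv}) forces the limit of $\alpha$ to lie in $2\pi\Z$.
\end{proof}

It follows that $N$ is integer valued and nondecreasing, has stationary increments, and satisfies $\E N(\lambda)=\lambda$. Its right-continuous version defines $\WS_\tau$, which is therefore stationary with intensity one.

\section{Estimates for the phase}\label{s3}

From now on we work with
\[
x_n^\lambda:=2\theta_n^-(F\lambda;k_n)+2k_n ,
\]
where $\lambda$ ranges over a fixed bounded interval. We derive a normal form for its evolution in Section \ref{s31}, and use it in Section \ref{s32} to treat the critical regime.

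\subsection{Some preliminary lemmas}\label{s31}

Let $c_n:=k_n+k_{n+1}$, and define
\begin{align*}
m_n(x,\omega)&:=-\frac{\sigma\omega}{s_n}(1-\cos x)+\frac{\sigma^2(\omega^2-1)}{2s_n^2}(1-\cos x)\sin x,\\
p_n(x,\lambda)&:=\delta_n\big((1-2\lambda)\cos x+\cot k_n\sin x\big)+\frac{\sigma^2}{2s_n^2}(1-\cos x)\sin x .
\end{align*}
Note that $\E\,m_n(x,\omega_n)=0$, and that $p_n$ is a trigonometric polynomial in $x$ of degree two with no constant term.

\begin{lemma}\label{expand}
For $\lambda<\lambda'$, the integer $\lfloor(x_n^{\lambda'}-x_n^\lambda)/(2\pi)\rfloor$ is nonnegative and nondecreasing in $n$. If $\gamma_n:=\sigma/s_n+F/s_n^2$ is sufficiently small, then
\begin{equation}\label{xexp}
x_{n+1}^\lambda=x_n^\lambda+c_n+2\lambda\delta_n+m_n(x_n^\lambda,\omega_n)+p_n(x_n^\lambda,\lambda)+R_n(x_n^\lambda,\lambda,\omega_n),
\end{equation}
where $R_n$ is $2\pi$-periodic in $x$ and
\[
|R_n|+|\partial_xR_n|\le C\gamma_n(\sigma^2+F)/s_n^2,\qquad|\partial_\lambda R_n|\le C\gamma_nF/s_n .
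\]
\end{lemma}

\begin{proof}
By (\ref{rec}), we pass from $x_n^\lambda$ to $x_{n+1}^\lambda$ in three moves. First we follow the vector field $1-\cos x$ for the time $a=(F\lambda-\sigma\omega_n)/s_n$. Then we change $k$ from $k_n$ to $k_{n+1}$ with $r^-_{n+1}$ fixed. Differentiating the definition of $\theta^-$ shows that this is the flow
\[
dx/dk=-1+\cos x+\cot k\sin x .
\]
Finally we add $2k_{n+1}$. The resulting map is increasing in $x$, nondecreasing in $\lambda$, and commutes with translation by $2\pi$. This proves the first claim.

The first move adds $a(1-\cos x)+\frac12a^2(1-\cos x)\sin x+O(|a|^3)$. The second adds $\delta_n(-1+\cos x+\cot k_n\sin x)+O(\delta_n^2/s_n^2)$. Both expansions can be differentiated in $x$, and the first in $a$. Composing them and using $F/s_n=2\delta_n+O(F^2/s_n^3)$, we obtain (\ref{xexp}).
\end{proof}

\begin{lemma}\label{normal}
Fix a compact set $\mathcal K\subset(0,\pi)\setminus\{\pi/2\}$, and let $\kappa$ be sufficiently small. For $k_n\in\mathcal K$ there are trigonometric polynomials $g_n(\cdot,\lambda)$, with
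\begin{equation}\label{gb}
|g_n|+|\partial_xg_n|\le C(\sigma^2+F),\qquad|\partial_\lambda g_n|\le CF,
\end{equation}
such that $y_n^\lambda:=x_n^\lambda+g_n(x_n^\lambda,\lambda)$ satisfies
\begin{equation}\label{yexp}
y_{n+1}^\lambda=y_n^\lambda+c_n+2\lambda\delta_n+m_n(y_n^\lambda,\omega_n)+e_n(y_n^\lambda,\lambda,\omega_n).
\end{equation}
Here $e_n$ is $2\pi$-periodic in $y$, and
\[
|e_n|+|\partial_ye_n|\le C\kappa(\sigma^2+F),\qquad|\partial_\lambda e_n|\le C\kappa F .
\]
\end{lemma}

\begin{proof}
Near $\mathcal K$, the numbers $e^{ic_n}$ and $e^{2ic_n}$ stay away from $1$. We can therefore solve
\[
g_n(x+c_n,\lambda)-g_n(x,\lambda)=-p_n(x,\lambda)
\]
coefficient by coefficient. The solution satisfies (\ref{gb}), and $g_{n+1}-g_n$ satisfies the same bounds with an extra factor $F$. As the degree is two, further derivatives in $x$ obey the same bounds. By (\ref{xexp}), with $\lambda$ suppressed,
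\[
y_{n+1}-y_n=c_n+2\lambda\delta_n+m_n(x_n,\omega_n)+R_n+\big[g_{n+1}(x_{n+1})-g_n(x_n+c_n)\big].
\]
The quantity $x_{n+1}-x_n-c_n$ and its $x$-derivative are $O(\kappa)$, and its $\lambda$-derivative is $O(F)$. Hence both $R_n$ and the bracket satisfy the bounds claimed for $e_n$. The map $x\mapsto x+g_n(x,\lambda)$ is invertible, and its inverse differs from the identity by a periodic function satisfying (\ref{gb}). Since $m_n$ and its derivatives are $O(\sigma)$, replacing $x_n$ by $y_n$ in $m_n$ produces one more error of the same kind.
\end{proof}

\begin{lemma}\label{diff}
Suppose that $\tau_F\to\tau\in[0,\infty)$, and let $A^\lambda(k):=x^\lambda_{n(k)}-x^0_{n(k)}$. For each $k\in(0,\pi)$, the variables $A^\lambda(k)$ converge in distribution to $\alpha_\lambda(k)$, jointly for any finite set of $\lambda$. If $\tau=0$, the limit is $2\lambda k$.
\end{lemma}

\begin{proof}
On compact subsets of $(0,\pi)$, Lemma \ref{expand} shows that the steps of $A^\lambda$ are $O(\sqrt F)$ and have conditional mean $O(F)$. Therefore
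\begin{equation}\label{l4}
\E|A^\lambda(k)-A^\lambda(k')|^4\le C(|k-k'|+F)^2 .
\end{equation}
Together with Lemma \ref{mean}, this shows that the processes are tight and have continuous limit points.

Consider a compact interval that avoids $\pi/2$. It contains $O(1/F)$ steps, so the errors $e_n$ add up to $O(\kappa)$. Up to $O(\kappa)$, the increments of $A^\lambda(k)-2\lambda k$ are thus those of $M^\lambda-M^0$, where $M^\lambda$ is the martingale $\sum m_n(y_n^\lambda,\omega_n)$. The predictable covariation of $M^\lambda$ and $M^\mu$ is
\[
\sum_n\frac{\sigma^2}{s_n^2}\Big(1+\tfrac12\cos(y_n^\lambda-y_n^\mu)-\cos y_n^\lambda-\cos y_n^\mu+\tfrac12\cos(y_n^\lambda+y_n^\mu)\Big)+O(\kappa).
\]
Each of the last three angles, call it $z_n$, satisfies $z_{n+1}=z_n+2jk_n+O(\kappa)$ with $j\in\{1,2\}$. Hence
\[
e^{iz_n}=\frac{e^{iz_{n+1}}-e^{iz_n}}{e^{2ijk_n}-1}+O(\kappa),
\]
and summation by parts shows that these three terms contribute $O(\kappa)$. The covariation is therefore
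\begin{equation}\label{cov}
\sum_n\frac{\tau_F\,\delta_n}{s_n}\big(2+\cos(y_n^\lambda-y_n^\mu)\big)+O(\kappa),
\end{equation}
with a deterministic bound on the error.

Let $(\bar A^\lambda)$ be a limit point. By (\ref{cov}), the processes $\bar A^\lambda(k)-2\lambda k$ are martingales with covariations
\[
\frac{\tau}{\sin k}\operatorname{Re}\big[(e^{i\bar A^\lambda}-1)(e^{-i\bar A^\mu}-1)\big]\,dk
\]
on each side of $\pi/2$. By (\ref{l4}), this remains true across $\pi/2$. By the martingale representation theorem, the $\bar A^\lambda$ solve (\ref{sde}) with a common noise, possibly on an enlarged probability space. Lemma \ref{mean} and Fatou's lemma give $\E|\bar A^\lambda(u)|\le Cu$. Hence $\E|\bar A^\lambda(k)-\alpha^u_\lambda(k)|\le Cu$ by Lemma \ref{carousel}(a). Letting $u\downarrow0$ identifies the limit.
\end{proof}

\subsection{Proof of Theorem \ref{main}, part (b)}\label{s32}

Fix $\varepsilon\in(0,\pi/8)$, and let $n=n(\pi-\varepsilon)$ and $n'=n(\pi-2\varepsilon)$. By Lemma \ref{mean},
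\[
\limsup_{F\to0}\E|\Psi_n(\lambda)-\Psi_n(0)-A^\lambda(\pi-\varepsilon)|\le C\varepsilon .
\]
By Lemmas \ref{diff} and \ref{carousel}(c), $\Psi_n(\lambda)-\Psi_n(0)$ thus converges in distribution to $2\pi N(\lambda)$ when first $F\to0$ and then $\varepsilon\to0$. The convergence is joint for finitely many $\lambda$.

We next show that $\Psi_n(0)$ is unlikely to be near $2\pi\Z$. Condition on all $\omega_j$ with $j\notin[n',n)$. This fixes $x^0_{n'}$ and $\theta_n^+$. By (\ref{yexp}), (\ref{cov}) and the martingale central limit theorem \cite{HH}, the variable $x_n^0-x_{n'}^0-\sum_{n'\le j<n}c_j$ converges to a centered Gaussian variable, uniformly in the conditioning. The limiting variance is
\[
3\tau\int_{\pi-2\varepsilon}^{\pi-\varepsilon}\frac{dk}{\sin k}\ge3\tau\log2 .
\]
Hence for every $\eta>0$ we have $\limsup_{F\to0}\PP(\operatorname{dist}(\Psi_n(0),2\pi\Z)\le\eta)\le C\eta$, with $C$ independent of $\varepsilon$.

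Suppose that $\operatorname{dist}(\Psi_n(0),2\pi\Z)>\eta$ and $|\Psi_n(\lambda)-\Psi_n(0)-2\pi j|<\eta$ for an integer $j$. Then by (\ref{count}), the signed number of points of $\Xi$ between $0$ and $\lambda$ equals $j$. We now let $F\to0$, $\varepsilon\to0$ and $\eta\to0$, in this order. It follows that the counting function of $\Xi$ converges to $N$ in finite-dimensional distributions, which proves part (b). \qed

\section{Proof of Theorem \ref{main}, part (c)}\label{s4}

In this section $\tau_F\to\infty$, so $\kappa\le2\sigma$. Since $\tau_F\le1/F$, we also have $\sigma\log\tau_F\to0$. Let $I_1,\dots,I_m$ be adjacent intervals of the form $(\lambda,\lambda']$ whose union $I_0$ has integer length. It suffices to show that the $\Xi(I_i)$, $1\le i\le m$, converge to independent Poisson variables with means $|I_i|$.

Fix a small $\varepsilon>0$, and let $\mathcal K:=[\varepsilon,\pi/2-\varepsilon]\cup[\pi/2+\varepsilon,\pi-\varepsilon]$. We apply Lemma \ref{normal} on a compact neighborhood of $\mathcal K$. Sums over $n$ run over the sites with $k_n$ in one component of $\mathcal K$. For $I=(\lambda,\lambda']\in\{I_0,\dots,I_m\}$, let
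\[
w_n:=\frac{y_n^{\lambda'}-y_n^\lambda}{2\pi},\qquad w_n^*:=\frac{x_n^{\lambda'}-x_n^\lambda}{2\pi}.
\]
By (\ref{yexp}) and periodicity,
\begin{equation}\label{w}
w_{n+1}=w_n+\xi_n+\frac{|I|\delta_n}{\pi}+d_n,
\end{equation}
where $\xi_n:=(m_n(y_n^{\lambda'},\omega_n)-m_n(y_n^\lambda,\omega_n))/(2\pi)$ is a martingale difference and
\[
|\xi_n|\le C\sigma\|w_n\|,\qquad|d_n|\le C\sigma(\sigma^2\|w_n\|+F).
\]
In particular, $w_n$ and $w_n+\xi_n$ lie in the same interval $[j,j+1]$. Also, for every integer $j$,
\begin{equation}\label{push}
w_{n+1}-j\ge(w_n-j)-C\sigma|w_n-j|+cF .
\end{equation}
Hence $\lfloor w_n\rfloor$ is nondecreasing on each component of $\mathcal K$.

\paragraph{Step 1}
We show that $w_n$ stays close to the integers, in the sense that
\begin{equation}\label{lyap}
\sigma^2\sum_n\E\|w_n\|\le C\log\tau_F .
\end{equation}
Let $h$ be the continuous $1$-periodic function with $h(0)=0$ and $h''(w)=-(\|w\|+1/\tau_F)^{-1}$ on $(0,1)$. Then $0\le h\le1$ and $|h'|\le\log\tau_F$. By (\ref{w}) and Taylor's formula,
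\begin{equation}\label{hstep}
\E[h(w_{n+1})\mid\mathcal F_n]\le h(w_n)-\frac{\E[\xi_n^2\mid\mathcal F_n]}{4(\|w_n\|+1/\tau_F)}+C(F+\sigma^3\|w_n\|)\log\tau_F .
\end{equation}
With $z_n:=(y_n^\lambda+y_n^{\lambda'})/2$, we have
\[
\xi_n=-\frac{\sigma\omega_n}{\pi s_n}\sin(\pi w_n)\sin z_n+O(\sigma^2\|w_n\|).
\]
Note that $\|w\|^2/(\|w\|+1/\tau_F)\ge\|w\|-1/\tau_F$ and $\sigma^2/\tau_F=F$. So the fraction in (\ref{hstep}) is at least
\[
c\sigma^2\|w_n\|\sin^2z_n-C(F+\sigma^3\|w_n\|).
\]
Since $z_{n+1}=z_n+2k_n+O(\sigma)$, we have $\sin^2z_n+\sin^2z_{n+1}\ge c$. Also, $\|w_{n+1}\|$ differs from $\|w_n\|$ by at most $C(\sigma\|w_n\|+F)$. These two facts give
\[
\sum_n\|w_n\|\sin^2z_n\ge c\sum_n\|w_n\|-C .
\]
Summing (\ref{hstep}) over the $O(1/F)$ sites, we obtain
\[
(c-C\sigma\log\tau_F)\,\sigma^2\sum_n\E\|w_n\|\le C\log\tau_F .
\]
This proves (\ref{lyap}). As a consequence,
\begin{equation}\label{small}
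\sum_n\E|d_n|\le C\sigma\log\tau_F\to0,\qquad F\sum_n\E\|w_n\|\le\frac{C\log\tau_F}{\tau_F}\to0 .
\end{equation}
By (\ref{w}), the total increase of $w_n$ over a component has bounded mean, and so does that of $\lfloor w_n\rfloor$.

\paragraph{Step 2}
We show that $w_n$ is usually just above an integer, in the sense that
\begin{equation}\label{frac}
F\sum_n\E\{w_n\}\to0 .
\end{equation}
By (\ref{push}), there is $c_0>0$ such that $\lfloor w_n\rfloor$ increases at every step with $\{w_n\}\ge1-c_0F$. The expected number of such steps is therefore bounded.

For $M\ge2$, let $f(w):=\lfloor w\rfloor+(M\{w\}-M+1)_+$. This function is nondecreasing, $M$-Lipschitz and convex on each interval $[j,j+1]$, and $0\le w-f(w)\le1$. By Jensen's inequality, adding $\xi_n$ does not decrease $\E f$. On the event
\[
\mathcal B_n:=\{1-1/(2M)\le\{w_n\}<1-c_0F\},
\]
adding the term $|I|\delta_n/\pi$ then increases $f$ by at least $cMF$. Hence
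\[
cMF\sum_n\PP(\mathcal B_n)\le C+M\sum_n\E|d_n| .
\]
When $\{w\}<1-1/(2M)$, we have $\{w\}\le2M\|w\|$. With (\ref{small}), these bounds show that the limit superior in (\ref{frac}) is at most $C/M$. We then let $M\to\infty$.

\paragraph{Step 3}
We find the joint law of the jumps of $\lfloor w_n\rfloor$. Divide both components of $\mathcal K$ into intervals of a common length $\Delta$. By (\ref{frac}), we can choose deterministic sites whose $k_n$ converge to the division points, and at which $\E\{w_n\}\to0$ for each of $I_0,\dots,I_m$. These sites divide each component into blocks.

Consider a block $[n_1,n_2]$. Let $D_i\ge0$ be the increase of $\lfloor w_n\rfloor$ over the block when $I=I_i$. By (\ref{w}) and (\ref{small}), and since $w_n$ is additive in $I$, we have in $L^1$
\begin{equation}\label{D1}
\E[D_i\mid\mathcal F_{n_1}]\to\frac{|I_i|\Delta}{\pi},\qquad D_0-\sum_{i=1}^mD_i\to0 .
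\end{equation}
Take $I=I_0$ and put $b_n:=w_n-\lfloor w_{n_1}\rfloor\ge0$. Throughout the block, $\E b_n\le C\Delta+o(1)$. The function $(b-1)_+$ is linear on each interval $[j,j+1]$, so adding $\xi_n$ does not change its mean. Therefore
\[
\E(b_{n+1}-1)_+\le\E(b_n-1)_++CF\,\PP(b_n\ge1/2)+\E|d_n| .
\]
Summing over the block and using Markov's inequality, we get
\begin{equation}\label{D2}
\E(D_0-1)_+\le C\Delta^2+o(1).
\end{equation}
For $t_1,\dots,t_m\in[0,1]$, we have
\[
\Big|\prod_{i=1}^mt_i^{D_i}-1+\sum_{i=1}^m(1-t_i)D_i\Big|\le2\Big(\sum_{i=1}^mD_i-1\Big)_+ .
\]
By (\ref{D1}) and (\ref{D2}), $\E[\prod_it_i^{D_i}\mid\mathcal F_{n_1}]$ thus equals $1-\pi^{-1}\Delta\sum_i(1-t_i)|I_i|$ up to an error of $L^1$ norm at most $C\Delta^2+o(1)$. Let $T_i$ be the sum of $D_i$ over all blocks of both components. Conditioning successively on the blocks, we obtain
\begin{equation}\label{gen}
\E\prod_{i=1}^mt_i^{T_i}=\exp\Big(-\Big(1-\frac{4\varepsilon}{\pi}\Big)\sum_{i=1}^m(1-t_i)|I_i|\Big)+O(\Delta)+o(1).
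\end{equation}
By (\ref{D1}), we also have $\E T_i\to(1-4\varepsilon/\pi)|I_i|$.

\paragraph{Step 4}
We compare $T_i$ with $\Xi(I_i)$. By (\ref{gb}), $|w_n-w_n^*|\le C(\sigma^2\|w_n\|+F)$. Hence there is a constant $C_1$ such that, for every integer $j$,
\[
w_n^*\ge j\ \Longrightarrow\ w_n\ge j-C_1F,\qquad w_n\ge j+C_1F\ \Longrightarrow\ w_n^*\ge j .
\]
Iterating (\ref{push}), we find a fixed integer $J$ such that $w_n\ge j-C_1F$ implies $w_{n+J}\ge j+C_1F$. Thus
\[
\lfloor w_{n+J}\rfloor\ge\lfloor w_n^*\rfloor,\qquad\lfloor w^*_{n+J}\rfloor\ge\lfloor w_n\rfloor .
\]
By Lemma \ref{expand}, $\lfloor w_n^*\rfloor$ is nonnegative and nondecreasing, also between the two components. By (\ref{count}) and the monotonicity of $\theta_n^+$, it is at most $\Xi(I)$. So $\lfloor w_n\rfloor$ is nonnegative at the start of the first component, does not decrease across the gap, and is at most $\Xi(I)$ at the end of the second. We conclude that $T_i\le\Xi(I_i)$.

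By Lemma \ref{mean}, $\E\,\Xi(I_0)=|I_0|$. Therefore
\[
\PP(\Xi(I_i)\ne T_i\text{ for some }1\le i\le m)\le\sum_{i=1}^m\E[\Xi(I_i)-T_i]\to\frac{4\varepsilon|I_0|}{\pi}.
\]
Part (c) now follows from (\ref{gen}) by letting $F\to0$, then $\Delta\to0$, and then $\varepsilon\to0$. \qed

\section{Proof of Theorem \ref{main}, part (a)}\label{s5}

In this section $\tau_F\to0$. We write $x_n:=x_n^0$, and we mark with a bar the quantities that belong to $\sigma=0$. The first lemma shows that the disorder has no effect on the phase up to the Airy scale $k\asymp F^{1/3}$. Its proof begins with a form bound of the kind used in \cite{RRV}.

\begin{lemma}\label{airy}
Fix $K\ge1$, and let $n_1$ be the first site with $k_{n_1}\ge KF^{1/3}$. Then $x_{n_1}-\bar x_{n_1}\to0$ in probability, modulo $2\pi$.
\end{lemma}

\begin{proof}
Let $\ell:=\lceil F^{-1/3}\rceil$ and $n_0:=\lfloor-2/F\rfloor-\ell$. For $\psi$ supported on $n<n_0$,
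\[
\langle\psi,H^{<n_0}\psi\rangle=\psi(n_0-1)^2+Q(\psi)+\sigma\sum_{n<n_0}\omega_n\psi(n)^2,
\]
where
\[
Q(\psi):=\sum_{n<n_0}\Big((\psi(n)-\psi(n-1))^2+(-Fn-2)\psi(n)^2\Big).
\]
Divide the half-line into the blocks $B_j:=[n_0-j\ell,n_0-(j-1)\ell)$, $j\ge1$. On $B_j$ we have $-Fn-2\ge j\ell^{-2}$. Let $W_j$ be the largest absolute value of a partial sum of $\omega$ in $B_j$, so that $\E W_j^4\le C\ell^2$. Summation by parts gives, with $\ell^2(B_j)$ norms,
\begin{align*}
\Big|\sum_{n\in B_j}\omega_n\psi(n)^2\Big|&\le W_j\big(\ell^{-1}\|\psi\|_2^2+4\|\psi\|_2\|\nabla\psi\|_2\big)\\
&\le\frac{3\ell W_j}{\sqrt j}\big(\|\nabla\psi\|_2^2+j\ell^{-2}\|\psi\|_2^2\big).
\end{align*}
Hence the random term is at most $\eta Q(\psi)$ in absolute value, where $\eta:=3\sigma\ell\sup_jW_j/\sqrt j$. We have
\[
\E\eta^4\le C\sigma^4\ell^6\sum_jj^{-2}\le C\tau_F^2\to0 .
\]
When $\eta<1$, the operator $H^{<n_0}$ is positive, and $r^-_{n_0}(0)$ is the minimum of its form subject to $\psi(n_0-1)=1$. Thus
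\[
|r^-_{n_0}(0)-\bar r^-_{n_0}(0)|\le\eta\,(\bar r^-_{n_0}(0)-1).
\]
Let $\theta_n:=\theta_n^-(0;1/\ell)$ and $d_n:=\theta_n-\bar\theta_n$. The last bound shows that $\cot\theta_{n_0}=(1+O(\eta))\cot\bar\theta_{n_0}$. Hence $d_{n_0}\to0$ in probability, modulo $\pi$. We remove this multiple of $\pi$ from all $d_n$.

There are $O(\ell)$ sites between $n_0$ and $n_1$. On these sites, the parameter in (\ref{rec}) is $\bar a_n-\sigma\omega_n/\sin(1/\ell)$ with $\bar a_n=O(1/\ell)$. Therefore $d_{n+1}-d_n$ is the sum of a martingale difference of size $O(\sigma\ell)$ and a term of size $O(|d_n|/\ell+\sigma^2\ell^2)$. Since $\sigma^2\ell^3=O(\tau_F)$, the inequalities of Doob and Gronwall give $d_{n_1}\to0$ in probability. Finally, the change from $k=1/\ell$ to $k=k_{n_1}$ acts on the phase by a map whose Lipschitz constant is bounded in terms of $K$.
\end{proof}

\begin{lemma}\label{clt}
Let $K\ge1$, and let $n_1$ be a deterministic site such that $KF^{1/3}\le k_{n_1}\le\pi/4$ and $\tau_F\log(1/k_{n_1})\to v\in[0,\infty)$. Then
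\[
x_0-x_{n_1}-\sum_{n_1\le n<0}c_n=M+\mathcal E,
\]
where $M$ converges to a centered Gaussian variable with variance $3v$, and $\limsup\|\mathcal E\|_{L^2}\le CK^{-3}$ with $C$ independent of $K$. Both statements hold conditionally on $\mathcal F_{n_1}$, uniformly in the conditioning. The lemma also applies to $\sigma=0$, with $M=0$.
\end{lemma}

\begin{proof}
Let $\epsilon_n:=F/k_n^2$. For $n_1\le n<0$ we have $s_n\asymp k_n$, $\delta_n\asymp k_n\epsilon_n$ and $\sigma^2/s_n^2\le C\tau_F\epsilon_n$. Comparison with an integral gives
\begin{equation}\label{sums}
\sum_n\epsilon_nk_n^{-j}\le Ck_{n_1}^{-j}\qquad(j\ge1).
\end{equation}
In particular, Lemma \ref{expand} applies, and $\sum_n|R_n|\le C(\sigma/k_{n_1}+F/k_{n_1}^2)\to0$.

Let $b_n$ be deterministic, with $|b_n|\le C\epsilon_n$ and $|b_{n+1}-b_n|\le C\epsilon_n^2$. We claim that
\begin{equation}\label{osc}
\Big\|\sum_nb_ne^{ijx_n}\Big\|_{L^2}\le CK^{-3}.
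\end{equation}
Here either $j=1$ and the sum is over $n_1\le n<0$, or $j=2$ and the sum is further restricted to $k_n\le\pi/4$. To prove this, put $\hat b_n:=b_n/(e^{ijc_n}-1)$. Then $|\hat b_n|\le C\epsilon_n/k_n\le CK^{-3}$ and $|\hat b_{n+1}-\hat b_n|\le C\epsilon_n^2/k_n$. By (\ref{xexp}),
\[
e^{ijx_{n+1}}=e^{ij(x_n+c_n)}\big(1+ij\,m_n(x_n,\omega_n)+O(\epsilon_n)\big).
\]
So $b_ne^{ijx_n}$ equals $\hat b_{n+1}e^{ijx_{n+1}}-\hat b_ne^{ijx_n}$, plus a martingale difference of size $O(\epsilon_n^{3/2}/k_n)$, plus $O(\epsilon_n^2/k_n)$. By (\ref{sums}), we have $\sum\epsilon_n^3/k_n^2\le CK^{-6}$ and $\sum\epsilon_n^2/k_n\le CK^{-3}$. This proves (\ref{osc}).

The second harmonic of $p_n$ carries the factor $\sigma^2$, so on the sites with $k_n>\pi/4$ it contributes $O(\tau_F)$. Thus (\ref{osc}) gives $\|\sum_np_n(x_n,0)\|_{L^2}\le CK^{-3}+o(1)$. This is the required bound on $\mathcal E$ if we take $M:=\sum_nm_n(x_n,\omega_n)$.

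The steps of $M$ are $O(\sigma F^{-1/3})=o(1)$, and its predictable quadratic variation is
\[
\sum_n\frac{\sigma^2}{s_n^2}\Big(\frac32-2\cos x_n+\frac12\cos2x_n\Big)+o(1).
\]
By (\ref{osc}) with $b_n=F/s_n^2$, the oscillating part is $O(\tau_F)$ in $L^2$. The rest equals $3\tau_F\int_{k_{n_1}}^{\pi/2}dk/\sin k+o(1)$, which tends to $3v$. The martingale central limit theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part (a)]
The map $\psi(n)\mapsto(-1)^n\psi(-n)$ takes solutions at energy $E$ to solutions at energy $-E$ for the disorder $\tilde\omega_n:=-\omega_{-n}$. This disorder satisfies our assumptions, and we mark its phases with a tilde. We have $\tilde r_1^-(-E)=-1/r_0^+(E)$ and $k_0=\pi/2$. Together with (\ref{rec}), this gives
\begin{equation}\label{refl}
\Psi_0(\lambda)=x_0^\lambda-\tilde x_0^{-\lambda}+O(\kappa),
\end{equation}
up to a multiple of $2\pi$ that does not depend on $\lambda$. The two phases on the right are independent.

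By Lemma \ref{diff} with $\tau=0$, we have $\Psi_0(\lambda)-\Psi_0(0)\to2\pi\lambda$ in probability. By monotonicity, the convergence is locally uniform in $\lambda$. In view of (\ref{count}), it remains to show that $\Psi_0(0)/(2\pi)$ converges to $G_\rho$ modulo $1$.

Suppose that $\rho<\infty$. Take $n_1$ as in Lemma \ref{airy}, so that $v=\rho/3$. We apply Lemma \ref{clt} to both $x$ and $\bar x$, subtract, and let $K\to\infty$. This shows that $x_0-\bar x_0$ converges modulo $2\pi$ to a centered Gaussian variable with variance $\rho$. The same holds for $\tilde x_0-\bar x_0$. By (\ref{refl}), the limit of $\Psi_0(0)/(2\pi)$ is Gaussian with variance $2\rho/(4\pi^2)$, as required.

Suppose that $\rho=\infty$. Fix $v>0$, and let $n_1$ be the first site with $k_{n_1}\ge e^{-v/\tau_F}$. Then $k_{n_1}F^{-1/3}\to\infty$, so Lemma \ref{clt} applies with every $K$. Conditioning on $\mathcal F_{n_1}$ and using (\ref{refl}), we get
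\[
\limsup_{F\to0}|\E e^{ij\Psi_0(0)}|\le e^{-3j^2v/2}
\]
for every integer $j$. Since $v$ is arbitrary, the limit law is uniform.
\end{proof}

\section{Proof of Theorem \ref{props}}\label{s6}

Stationarity and the value of the intensity were obtained in Section \ref{s2}. Simplicity follows from stationarity and part (b). In this section we write $\alpha=\alpha_\lambda$ and $N=N(\lambda)$, and constants depend only on $\tau$.

\subsection{Proof of Theorem \ref{props}, part (a)}

By Lemma \ref{carousel} and (\ref{qv}),
\[
4\pi^2\operatorname{Var}N=2\tau\int_0^\pi\frac{1-\E\cos\alpha(k)}{\sin k}\,dk .
\]
The interval $(0,1/\lambda)$ contributes $O(1)$, because $1-\cos\alpha\le\alpha$ and $\E\alpha(k)=2\lambda k$. The interval $(\pi-1/\lambda,\pi)$ contributes $O(1)$ by Lemma \ref{carousel}(c). By It\^o's formula,
\[
2\lambda\,\E\cos\alpha(k)=\frac{d}{dk}\E\sin\alpha(k)+O\Big(\frac1{\sin k}\Big).
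\]
An integration by parts then gives $\int_{1/\lambda}^{\pi-1/\lambda}\E\cos\alpha(k)\,dk/\sin k=O(1)$. Since $\int_{1/\lambda}^{\pi-1/\lambda}dk/\sin k=2\log\lambda+O(1)$, we conclude that $\operatorname{Var}N=\tau\pi^{-2}\log\lambda+O(1)$. \qed

\subsection{Proof of Theorem \ref{props}, part (b)}

Let $\lambda>0$ be small. We use the time variable $t=\tau\log\tan(k/2)\in\R$, and set
\[
p:=\frac\beta2=\frac2\tau,\qquad\mu:=\frac{p(p+1)}2=\frac{p+1}\tau,\qquad L:=\log\frac1\lambda,
\]
\[
\epsilon(t):=\lambda\frac{dk}{dt}=\frac{\lambda}{\tau\cosh(t/\tau)},\qquad g(t):=\pi-k(t)\asymp\min\{1,e^{-t/\tau}\}.
\]
Note that $|\epsilon'/\epsilon|\le p/2$ and $g(\infty)=0$. Let $\zeta\le\infty$ be the time $t$ at which $\alpha$ reaches $2\pi$. As in \cite{VV}, before time $\zeta$ the process $X:=\log\tan(\alpha/4)$ satisfies
\begin{equation}\label{X}
dX=\Big(\epsilon(t)\cosh X+\frac12\tanh X\Big)dt+dB
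\end{equation}
for a standard Brownian motion $B$. It explodes to $+\infty$ at time $\zeta$.

\paragraph{Step 1}
We reduce the problem to an estimate for $\zeta$. If $\zeta=\infty$, then $N\le1$. If $\zeta<\infty$, then $N-1$ is nonnegative, and by the strong Markov property its conditional mean is $\lambda g(\zeta)/\pi$. Hence $\E(N-1)_+=\lambda\E g(\zeta)/\pi$. The same argument at the hitting time of $4\pi$ gives $\E(N-2)_+\le\lambda\PP(N\ge2)$. Therefore
\begin{equation}\label{red}
\PP(N\ge2)\asymp\lambda\,\E g(\zeta).
\end{equation}
This also holds with $\alpha^u_\lambda$ in place of $\alpha_\lambda$.

\paragraph{Step 2}
We construct a harmonic function for (\ref{X}) with $\epsilon=0$. Let $\phi$ be the solution of
\[
\phi''=\Big(\big(p+\tfrac12\big)^2+\frac1{4\cosh^2X}\Big)\phi,\qquad\phi(X)\sim e^{(p+1/2)X}\text{ as }X\to-\infty .
\]
The Riccati equation for $b:=\phi'/\phi$ shows that $p+\frac12\le b\le p+1$ and that $b-p-\frac12$ is integrable. Thus $\phi\asymp e^{(p+1/2)X}$ on $\R$. By direct computation, the function
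\[
U(t,X):=e^{-\mu t}\phi(X)/\sqrt{\cosh X}
\]
is annihilated by $\partial_t+\frac12\partial_X^2+\frac12\tanh X\,\partial_X$. The Doob transform of this operator by $U$ is
\[
\mathcal G:=\partial_t+\tfrac12\partial_X^2+b\,\partial_X .
\]

Let $w_\pm(t,X):=\epsilon(t)e^{\pm X}$. We fix a small constant $\eta>0$, and we call $\{w_-=\eta\}$ the lower curve and $\{w_+=\eta\}$ the upper curve. They lie in $\{X\le-L+C\}$ and $\{X\ge L-C\}$, respectively, and their slopes are at most $p/2$ in absolute value. We have $U\asymp e^{-\mu t+(p+1)X}$ for $X\le0$ and $U\asymp e^{-\mu t+pX}$ for $X\ge0$. Therefore
\begin{align}
U&\asymp\lambda^{p+1}e^{-\mu(t+|t|)}w_-^{-p-1}&&\text{for }X\le0,\label{Ulow}\\
U&\asymp\lambda^{-p}e^{-\mu t+p|t|/\tau}&&\text{on the upper curve}.\label{Uup}
\end{align}
Since $\mu-p/\tau=1/\tau$, on the upper curve we have $U\ge c\lambda^{-p}g(t)$ for all $t$, and $U\le C\lambda^{-p}g(t)$ for $t\ge0$. We denote by $\zeta'\le\zeta$ the time at which $X$ reaches the upper curve.

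\paragraph{Step 3}
We prove the upper bound. Let $A:=2(p+2)/p$, and assume that $A\eta\le1/4$. Let $\chi$ be smooth and nondecreasing, with $\chi(w)=w$ for $w\le\eta$, $\chi$ constant on $[2\eta,\infty)$, and $\chi\le2\eta$. Put
\[
W:=1+A\chi(w_-)-Aw_+ .
\]
On and below the upper curve, we have $3/4\le W\le3/2$ and $\partial_XW\le0$. Under (\ref{X}), the drift of $UW$ divided by $U$ is
\[
\mathcal GW+\frac{w_++w_-}2\Big(\big(b-\tfrac12\tanh X\big)W+\partial_XW\Big)\le\mathcal GW+(p+2)(w_++w_-).
\]
Moreover,
\[
\mathcal Gw_+=\Big(\frac{\epsilon'}\epsilon+\frac12+b\Big)w_+\ge\frac p2w_+,\qquad\mathcal Gw_-=\Big(\frac{\epsilon'}\epsilon+\frac12-b\Big)w_-\le-\frac p2w_- .
\]
By the choice of $A$, the drift of $UW$ is nonpositive between the two curves. Below the lower curve it is at most $CUw_-$, which by (\ref{Ulow}) is at most $C\lambda^{p+1}e^{-\mu(t+|t|)}$.

We now replace $\alpha_\lambda$ by $\alpha_\lambda^u$ with $u=\lambda^{2+\beta}$. By Lemma \ref{carousel}, this changes $N$ with probability at most $\lambda^{3+\beta}$. The new process starts from $X=-\infty$, where $UW=0$, at a time $t_0\ge-CL$. By It\^o's formula, localization and Fatou's lemma,
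\[
\E[U(\zeta',X_{\zeta'});\zeta'<\infty]\le C\lambda^{p+1}\int_{t_0}^\infty e^{-\mu(t+|t|)}\,dt\le C\lambda^{p+1}L .
\]
By (\ref{Uup}), we get $\E g(\zeta)\le\E g(\zeta')\le C\lambda^{2p+1}L$. With (\ref{red}), this is the upper bound.

\paragraph{Step 4}
We prove the lower bound, working again with $\alpha_\lambda$. We abbreviate $w_-(t):=w_-(t,X_t)$. For each integer $j\in[-L/(p+1),-2]$, let
\[
\mathcal A_j:=\big\{j+1<\zeta'<\infty,\ w_-(j)\ge\eta,\ w_-(t)<\eta\text{ for all }t\in[j+1,\zeta']\big\}.
\]
These events are disjoint. We will show that
\begin{equation}\label{each}
\E[g(\zeta');\mathcal A_j]\ge c\lambda^{2p+1}.
\end{equation}

The process $\alpha$ is a nonnegative submartingale, and its mean at time $t=j$ is $2\lambda k(j)\le C\epsilon(j)$. If $\eta$ is small enough, then with probability at least $1/2$ it stays below $\epsilon(j)/\eta$ up to time $j$. In that case $w_-(j)\ge\eta$ and $\zeta'>j$. During $[j,j+1]$, the process $Y:=X-\log\epsilon(j)$ has drift at least $ce^{-Y}-1/2$. So it dominates the diffusion with this drift started from $-\infty$. The law of that diffusion does not depend on $\lambda$ or $j$, and its value after one unit of time is unbounded above. Also, $\PP(\zeta'<\infty)\le\PP(\sup\alpha\ge\pi)\le2\lambda$. It follows that the event
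\[
\mathcal C_j:=\{w_-(j)\ge\eta,\ w_-(j+1)\le\eta/e,\ \zeta'>j+1\}
\]
has probability at least $c$.

Let $X^0$ solve (\ref{X}) with $\epsilon=0$ and the same Brownian motion, starting at time $j+1$ one unit above the lower curve. It is independent of $\mathcal C_j$, and on $\mathcal C_j$ we have $X^0\le X$ until time $\zeta$. Let $\zeta^0$ be the time at which $X^0$ reaches the upper curve. Let $\Gamma$ be the event that $0\le\zeta^0<\infty$ and that $X^0$ does not meet the lower curve before $\zeta^0$. On $\mathcal C_j\cap\Gamma$, the event $\mathcal A_j$ holds and $\zeta'\le\zeta^0$.

Let $\mathbb Q$ be the law of the diffusion with generator $\mathcal G$ and the same starting point as $X^0$. By the Doob transform, (\ref{Ulow}) and (\ref{Uup}),
\[
\E[g(\zeta^0);\Gamma]=U(j+1,X^0_{j+1})\,\E_{\mathbb Q}\Big[\frac{g(\zeta^0)}{U(\zeta^0,X^0_{\zeta^0})};\Gamma\Big]\ge c\lambda^{2p+1}\mathbb Q(\Gamma).
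\]
Under $\mathbb Q$ the drift lies in $[p+\frac12,p+1]$, while the slopes of the curves are at most $p/2$. So the path reaches the upper curve almost surely, and with probability at least $c$ it never meets the lower curve. To reach the upper curve before time $0$, it would have to gain $2L-C$ in a time at most $L/(p+1)$. The drift supplies at most $L$ of this, so the probability is $o(1)$ as $\lambda\to0$, uniformly in $j$. Thus $\mathbb Q(\Gamma)\ge c$, and (\ref{each}) follows.

Summing (\ref{each}) over $j$ gives $\E g(\zeta')\ge c\lambda^{2p+1}L$. Finally, during $[\zeta',\zeta'+1]$, the process $Y:=X+\log\epsilon(\zeta')$ starts from $\log\eta$ and has drift at least $ce^Y-1/2$. Hence it explodes in this interval with conditional probability at least $c$. Since $g(t+1)\ge cg(t)$, we obtain $\E g(\zeta)\ge c\lambda^{2p+1}L$. With (\ref{red}), this is the lower bound. \qed

\begin{thebibliography}{99}

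\bibitem{AD} R. Allez and L. Dumaz. From sine kernel to Poisson statistics. \emph{Electron. J. Probab.} 19 (2014), no. 114.

\bibitem{Alo} M. Aloisio. Dynamical localization and eigenvalue asymptotics: long-range hopping lattice operators with electric field. arXiv:2501.02692.

\bibitem{DSS} F. Delyon, B. Simon and B. Souillard. From power pure point to continuous spectrum in disordered systems. \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 42 (1985), 283--309.

\bibitem{DHLM} D. Dereudre, A. Hardy, T. Lebl\'e and M. Ma\"ida. DLR equations and rigidity for the Sine-beta process. \emph{Comm. Pure Appl. Math.} 74 (2021), 172--222.

\bibitem{FGIM} M. Feingold, A. Gioletta, F. M. Izrailev and L. Molinari. Two-parameter scaling in the Wigner ensemble. \emph{Phys. Rev. Lett.} 70 (1993), 2936--2939.

\bibitem{FL} R. L. Frank and S. Larson. On the spectrum of the Kronig--Penney model in a constant electric field. \emph{Probab. Math. Phys.} 3 (2022), 431--490.

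\bibitem{HH} P. Hall and C. C. Heyde. \emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.

\bibitem{Han23} Y. Han. More scaling limits for 1d random Schr\"odinger operators with critically decaying and vanishing potentials. arXiv:2305.08205.

\bibitem{Han26} Y. Han. Poisson statistics for one-dimensional Anderson--Bernoulli Schr\"odinger operators. arXiv:2610.21268.

\bibitem{KS} R. Killip and M. Stoiciu. Eigenvalue statistics for CMV matrices: from Poisson to clock via random matrix ensembles. \emph{Duke Math. J.} 146 (2009), 361--399.

\bibitem{KLS} A. Kiselev, Y. Last and B. Simon. Modified Pr\"ufer and EFGP transforms and the spectral analysis of one-dimensional Schr\"odinger operators. \emph{Comm. Math. Phys.} 194 (1998), 1--45.

\bibitem{KN} S. Kotani and F. Nakano. Level statistics of one-dimensional Schr\"odinger operators with random decaying potential. arXiv:1210.4224.

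\bibitem{KVV} E. Kritchevski, B. Valk\'o and B. Vir\'ag. The scaling limit of the critical one-dimensional random Schr\"odinger operator. \emph{Comm. Math. Phys.} 314 (2012), 775--806.

\bibitem{Min92} N. Minami. Random Schr\"odinger operators with a constant electric field. \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 56 (1992), 307--344.

\bibitem{Min96} N. Minami. Local fluctuation of the spectrum of a multidimensional Anderson tight binding model. \emph{Comm. Math. Phys.} 177 (1996), 709--725.

\bibitem{Mol} S. A. Molchanov. The local structure of the spectrum of the one-dimensional Schr\"odinger operator. \emph{Comm. Math. Phys.} 78 (1981), 429--446.

\bibitem{PF} L. Pastur and A. Figotin. \emph{Spectra of Random and Almost-Periodic Operators}. Springer, 1992.

\bibitem{Pri} V. N. Prigodin. One-dimensional disordered system in an electric field. \emph{Sov. Phys. JETP} 52 (1980), 1185.

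\bibitem{RRV} J. A. Ram\'irez, B. Rider and B. Vir\'ag. Beta ensembles, stochastic Airy spectrum, and a diffusion. \emph{J. Amer. Math. Soc.} 24 (2011), 919--944.

\bibitem{VV} B. Valk\'o and B. Vir\'ag. Continuum limits of random matrices and the Brownian carousel. \emph{Invent. Math.} 177 (2009), 463--508.

\bibitem{Wan} G. H. Wannier. Wave functions and effective Hamiltonian for Bloch electrons in an electric field. \emph{Phys. Rev.} 117 (1960), 432--439.

\bibitem{WKG} M. Weiss, T. Kottos and T. Geisel. Scaling properties of one-dimensional Anderson models in an electric field: exponential vs.\ factorial localization. arXiv:cond-mat/0005144.

\bibitem{Wig} E. P. Wigner. Characteristic vectors of bordered matrices with infinite dimensions. \emph{Ann. of Math.} 62 (1955), 548--564.

\end{thebibliography}

\end{document}
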